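\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ncl}{\langle\!\langle m\rangle\!\rangle}

\title[Peripheral behavior of elliptic deformations]{Peripheral behavior of elliptic\\ $\mathrm{SL}(2,\mathbb R)$--deformations of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
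For a knot in an integral homology $3$--sphere, we show that an abelian elliptic $\SL(2,\R)$--representation deforms into irreducible ones whenever the Levine--Tristram signature jumps at the corresponding point. At an odd-order zero of the Alexander polynomial, the deformation can be chosen to move the trace of the meridian. Two knots in $S^3$ show that these conclusions are sharp. For one, the signature jumps by $4$, yet all nearby irreducible characters agree on the peripheral subgroup. For the other, the zero has odd order, yet all nearby representations kill the longitude. This answers three questions of Yi Liu.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the irreducible $\SL(2,\R)$--representations of a knot group which lie near an abelian one, and their restrictions to the boundary torus. Let $K$ be a knot in an integral homology $3$--sphere, with group $\pi_K$, meridian $m$, longitude $\ell$, and Alexander polynomial $\Delta_K$. For $\theta_0\in(0,\pi)$, denote by $\chi_0$ the abelian character with $\chi_0(m)=2\cos\theta_0$.

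Liu proves that $\chi_0$ is the limit of a path of irreducible $\SL(2,\R)$--characters, provided that $K$ lies in $S^3$ and $e^{2i\theta_0}$ is an odd-order zero of $\Delta_K$ \cite[Theorems 1.1 and 7.1]{Liu}. His argument leaves open whether the path moves at all on the peripheral subgroup. He asks whether the criterion holds in homology spheres, whether a jump of the signature is enough, and whether the longitude can be made nontrivial along the path \cite[Questions 9.1--9.3]{Liu}.

Our main criterion answers the first two questions affirmatively, and strengthens Liu's conclusion under his own hypothesis.

\begin{theorem}\label{main}
Let $K$ be a knot in an integral homology $3$--sphere, and $\theta_0\in(0,\pi)$.
\begin{enumerate}
\item If the Levine--Tristram signature of $K$ takes different values on the two sides of $e^{2i\theta_0}$, then $\chi_0$ extends to a continuous path $\chi_t$, $t\in[0,1]$, of $\SL(2,\R)$--characters which are irreducible for $t>0$.
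\item If $e^{2i\theta_0}$ is a zero of $\Delta_K$ of odd order, then $\chi_0$ extends to a real analytic path $\chi_t$, $t\in[-1,1]$, of irreducible $\SL(2,\R)$--characters for $t>0$ and irreducible $\SU(2)$--characters for $t<0$, such that
$$\chi_t(m)\neq\chi_0(m)\quad\text{for all }t\neq0.$$
\end{enumerate}
In both cases, the part $t\geq0$ comes from a continuous path of representations which starts at an abelian one and lifts to $\widetilde{\SL}(2,\R)$.
\end{theorem}

The $\SU(2)$ counterpart of the first statement is due to Herald \cite{Herald}, and to Heusener and Kroll \cite{HK}. For small knots in $S^3$, Dunfield and Rasmussen obtain irreducible $\SL(2,\R)$--representations from any jump of the signature \cite{DR}. At a simple zero, an arc passing from $\SU(2)$ to $\SL(2,\R)$ is constructed by Frohman and Klassen \cite{FK}.

\begin{corollary}\label{covers}
Let $K\subset S^3$ be a prime knot such that $\Delta_K$ has an odd-order zero on the unit circle. Then the $n$--fold cyclic branched cover of $K$ has left-orderable fundamental group for all sufficiently large $n$.
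\end{corollary}

Indeed, the values $\chi_t(m)$, $t>0$, contain a subinterval of $(-2,2)$. For every large $n$ this gives a nonabelian $\SL(2,\R)$--representation sending $m^n$ to $\pm1$. For a prime knot, such a representation implies the asserted left-orderability \cite[Theorem 3.1]{Hu}. The same conclusion is known for small knots with nonconstant signature function \cite{DR}.

The hypothesis of the second statement of Theorem \ref{main} cannot be weakened to that of the first.

\begin{theorem}\label{main_even}
Let $\theta_0=\pi/6$. There is a knot $K\subset S^3$ whose signature jumps by $\pm4$ at $e^{2i\theta_0}$, such that every irreducible $\SL(2,\R)$--representation $\rho$ with character sufficiently close to $\chi_0$ satisfies $\tr\rho(m)=\chi_0(m)$ and $\rho(\ell)=1$.
\end{theorem}

At a simple zero, Herald and Zhang show that the longitude does move \cite{HZ}, removing a hypothesis of Culler and Dunfield \cite{CD}. This fails for general odd order, so Liu's third question has a negative answer.

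\begin{theorem}\label{main_odd}
Let $\theta_0=\pi/6$. There is a knot $K\subset S^3$ for which $e^{2i\theta_0}$ is an odd-order zero of $\Delta_K$, such that every $\SL(2,\R)$--representation $\rho$ with character sufficiently close to $\chi_0$ satisfies $\rho(\ell)=1$.
\end{theorem}

\subsection*{Ingredients}
Using a free Seifert surface, we describe the representations near an abelian one as the critical points of a function whose Hessian is the Levine--Tristram form. The first statement of Theorem \ref{main} is then an instance of the classical principle that a change of Morse index forces a bifurcation.

For the second statement, we borrow Liu's idea of counting modulo $2$, so that nonreal solutions cancel in pairs. We make the perturbation algebraic, in the spirit of Borel and Haefliger \cite{BH}. The count of $\SU(2)$--characters is then carried by a real algebraic curve of actual characters, on which the meridian is nonconstant. Its parity can change only if a real branch of this curve leaves $\SU(2)$.

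For the examples, we use Borromean surgeries, also known as $Y$--claspers \cite{Habiro}, to prescribe the leading part of the local equations. We choose these so that the bifurcating branches, which would move the longitude, are replaced by branches on which all the surgeries are invisible. The main work is to control the errors near those branches.

\subsection*{Organization}
Section \ref{Sec-background} fixes conventions. Sections \ref{Sec-function} and \ref{Sec-deform} prove Theorem \ref{main}. Sections \ref{Sec-surgery} and \ref{Sec-words} prepare the examples. Theorems \ref{main_even} and \ref{main_odd} are proved in Sections \ref{Sec-even} and \ref{Sec-odd}, which are independent of each other. Section \ref{Sec-discussion} discusses what remains open.

\section{Background}\label{Sec-background}

We replace $\SL(2,\R)$ by its conjugate $\SU(1,1)$, and let $G$ be $\SU(1,1)$ or $\SU(2)$. Its Lie algebra $\mathfrak g$ is spanned by
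$$H=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad X_z=\begin{pmatrix}0&z\\ \pm\bar z&0\end{pmatrix}\quad(z\in\C),$$
with the plus sign for $\SU(1,1)$. Put $\langle A,B\rangle=\frac12\tr(AB)$. The words \emph{invariant} and \emph{equivariant} refer to conjugation by the circle $\exp(\R H)$. Conjugation by $\exp(\theta H)$ multiplies $z$ by $e^{2i\theta}$.

Call $\rho\colon\pi_K\to G$ \emph{normalized} if $\rho(m)=\exp(\theta H)$ with $\theta\in(0,\pi)$. Any representation with elliptic meridian can be normalized by a trace-preserving automorphism of $G$. A normalized $\rho$ has diagonal $\rho(\ell)$, and is irreducible unless it is diagonal. The diagonal entries of $\rho(g)$ depend continuously on the traces of $m$, $g$, and $mg$, and they determine the moduli of the other entries. Hence, normalized representations converge to the diagonal representation $\rho_0$ with character $\chi_0$ as soon as their characters converge to $\chi_0$.

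If $V$ is a Seifert matrix, the Levine--Tristram signature at $e^{2i\theta}$ is the signature of
\begin{equation}\label{LT}
(1-e^{-2i\theta})V+(1-e^{2i\theta})V^{\mathrm T}.
\end{equation}
The determinant of this matrix is $\Delta_K(e^{2i\theta})$ times a nonvanishing function. So its index changes parity exactly at the odd-order zeros.

We write $a\lesssim b$ if $a\leq Cb$ near the point under discussion, for some constant $C$, and $a\asymp b$ if also $b\lesssim a$.

\section{A generating function}\label{Sec-function}

In this section, we express the representation equations as critical point equations.

Add tubes to a Seifert surface $\Sigma$ until its complement is a handlebody, with free fundamental group $\Gamma$ of rank $n=b_1(\Sigma)$. The two push-offs $\pi_1\Sigma\to\Gamma$ agree on the boundary word $\ell$, and their images together generate $\Gamma$. A point $\xi$ of $\mathrm{Hom}(\Gamma,G)=G^n$ thus gives two points $\xi^\pm$ of $\mathrm{Hom}(\pi_1\Sigma,G)=G^n$. At the trivial representation, the derivatives of $\xi\mapsto\xi^\pm$ are $V$ and $V^{\mathrm T}$, in suitable bases. By van Kampen's theorem, as in Lin's presentation \cite{Lin}, the normalized representations of $\pi_K$ are the solutions $(\theta,\xi)$ of
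\begin{equation}\label{Lin}
\xi^+=A\xi^-,
\end{equation}
where $A$ is conjugation by $\exp(\theta H)$. The abelian ones have $\xi=1$.

The following symplectic form is that of Weinstein, Jeffrey, and Huebschmann \cite{Weinstein,Jeffrey,Huebschmann}. We include its construction.

\begin{lemma}\label{form}
Near the trivial representation, $\mathrm{Hom}(\pi_1\Sigma,G)$ has an invariant analytic symplectic form $\Omega$, which is the cup product pairing at that point, up to sign. The function $\mu(\rho)=\langle\log\rho(\ell),H\rangle$ is a Hamiltonian for the circle action. The pullbacks of $\Omega$ under $\xi\mapsto\xi^+$ and $\xi\mapsto\xi^-$ are equal.
\end{lemma}

\begin{proof}
On $G$, consider $\Theta=\frac1{12}\langle a^{-1}da,[a^{-1}da,a^{-1}da]\rangle$ and $\tau=\langle a^{-1}da+da\,a^{-1},H\rangle$. On $G^2$, consider $\Omega_0(a,b)=\frac12\langle a^{-1}da\wedge db\,b^{-1}\rangle$, which satisfies the group $2$--cocycle identity. Write $\delta\tau=\tau(a)-\tau(ab)+\tau(b)$, and similarly for other forms. Let $\iota$ be contraction with the generator of the circle action. The Maurer--Cartan equations give
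$$d\Omega_0=\delta\Theta,\qquad \iota\Omega_0=-\tfrac12\delta\tau,\qquad \iota\Theta=\tfrac12d\tau.$$
Radial integration in exponential coordinates gives a primitive $\varpi$ of $\Theta$ near $1$, with $\iota\varpi=d\langle\log,H\rangle-\frac12\tau$. Thus $\Omega_1=\Omega_0-\delta\varpi$ is a closed cocycle, and $\iota\Omega_1=-d\,\delta\langle\log,H\rangle$.

Define $\Omega$ by evaluating $\Omega_1$ on a bar $2$--chain of $\pi_1\Sigma$ with boundary $-[\ell]$. Then $\iota\Omega=d\mu$. At the trivial representation $\varpi$ vanishes, and $\Omega_0$ gives the usual formula for the cup product, which is nondegenerate. The two images of the chain in $\Gamma$ differ by a cycle. This cycle bounds because $H_2(\Gamma)=0$, so the pullbacks agree.
\end{proof}

\begin{lemma}\label{model}
There is an invariant real analytic function $f(\theta,x)$, defined for $\theta\in(0,\pi)$ and small $x\in\C^n$, as follows.
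\begin{enumerate}
\item The solutions of (\ref{Lin}) with $\xi$ near $1$ correspond to the solutions of $d_xf=0$. The abelian ones correspond to $x=0$.
\item The quadratic part of $f$ in $x$ is congruent to (\ref{LT}), up to a nonvanishing real function of $\theta$.
\item At any solution, $\partial_\theta f=-2\langle\log\rho(\ell),H\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose equivariant analytic Darboux coordinates in $\mathfrak g^n=\R^nH\oplus\C^n$, tangent to the identity. Then $\mu(z)=\Omega(iz,z)$, where $iz$ means $i$ times the $\C^n$--part of $z$. As $V-V^{\mathrm T}$ is invertible, $\eta=\xi^+-\xi^-$ is a coordinate system on $\mathrm{Hom}(\Gamma,G)$ near $1$. Write $\eta=(\eta_0,x)\in\R^n\oplus\C^n$. By Lemma \ref{form}, the $1$--form $\Omega(\xi^++\xi^-,d\eta)$ is closed. Let $S$ be a primitive, and put
$$f(\theta,\eta)=S(\eta)+\tfrac12\cot\theta\cdot\mu(\eta).$$
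Then
\begin{equation}\label{df}
d_xf=\Omega\big(\xi^++\xi^-+i\cot\theta\cdot x,\,dx\big)=\Omega\Big(\frac{2(\xi^+-A\xi^-)}{1-e^{2i\theta}},\,dx\Big),
\end{equation}
where only the $\C^n$--parts contribute. So (\ref{Lin}) is equivalent to $\eta_0=0$ and $d_xf=0$. Restricting $f$ to $\eta_0=0$ proves (1).

The cup product has matrix $\pm(V-V^{\mathrm T})^{-1}$. Substituting $x=(V-V^{\mathrm T})y$, the quadratic part of $f$ becomes
$$\pm\tfrac12y^*\big((1+i\cot\theta)V+(1-i\cot\theta)V^{\mathrm T}\big)y.$$
This gives (2), since $1-e^{-2i\theta}=2\sin^2\theta\,(1+i\cot\theta)$. At a solution, $x$ is the $\C^n$--part of $(e^{2i\theta}-1)\xi^-$. Hence $\mu(\eta)=4\sin^2\theta\cdot\mu(\xi^-)$, which gives (3).
\end{proof}

The proof uses only analytic identities. So the lemma applies equally to solutions in truncated power series.

\section{Deforming and moving the meridian}\label{Sec-deform}

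In this section, we prove Theorem \ref{main}. Choose $\theta_-<\theta_0<\theta_+$ close to $\theta_0$.

The first statement follows quickly. Take $G=\SU(1,1)$, and suppose that $\rho_0$ is not a limit of irreducible representations. By Lemma \ref{model}, there is a closed ball in which $0$ is the only critical point of $f(\theta,\cdot)$, for all $\theta\in[\theta_-,\theta_+]$. This ball isolates $\{0\}$ for all the gradient flows, so the Conley index of $\{0\}$ is independent of $\theta$ \cite{Conley}. At $\theta_\pm$ the critical point is nondegenerate, and its Conley index is a sphere whose dimension is the Morse index. Hence the signature does not jump. Thus, if it does jump, $\rho_0$ lies in the closure of the semialgebraic set of irreducible representations, and the curve selection lemma supplies a path. Any path starting at $\rho_0$ lifts to $\widetilde{\SL}(2,\R)$, because $\rho_0$ factors through $\mathbb Z$.

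For the second statement, we write (\ref{Lin}) as the vanishing of an algebraic section. Let $T\subset\SL(2,\C)$ be the diagonal torus, and let $\bar B$ be the affine quotient of $T\times\SL(2,\C)^n$ by conjugation by $T$. The first factor records the image of $m$. Let $B\subset\bar B$ be the open set of tuples which are neither all upper triangular nor all lower triangular. The action of $T/\{\pm1\}$ is free there, and $B\to T$ is smooth of relative dimension $3n-1$.

Give $\bar B$ the real structure induced by $g\mapsto(g^*)^{-1}$. A real point of $B$ is represented by matrices $\xi_j=\left(\begin{smallmatrix}a_j&b_j\\c_j&\bar a_j\end{smallmatrix}\right)$, with $c_j/\bar b_j$ a common nonzero real number wherever $(b_j,c_j)\neq0$. It is therefore an $\SU(2)$--point or an $\SU(1,1)$--point, according as the regular function
$$\kappa=\sum_jb_jc_j$$
is negative or positive. Let $Z\subset B$ be the solution set of (\ref{Lin}), over $T\setminus\{\pm1\}$.

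For a representation of $\pi_1\Sigma$, let $\Lambda$ be the ratio of the two diagonal entries of the image of $\ell$. Let $\nu\in\mathfrak{sl}(2,\C)^n$ be the gradient of $i^{-1}\log\Lambda$ at $\xi^+$, in the right trivialization. On $Z$, the longitude is diagonal, so $d\Lambda$ is a nonzero multiple of $\langle d\ell\,\ell^{-1},H\rangle$. The image of $d\ell\,\ell^{-1}$ is the orthogonal complement of the infinitesimal centralizer of $\xi^+$ \cite[Section 3.7]{Goldman}. Moreover, $\xi^+$ is not diagonal, for otherwise $\xi^-$ and $\xi$ would be. Thus $\nu\neq0$ on $Z$, and $\langle\nu,\nu\rangle\neq0$ at its $\SU(2)$--points. Shrink $B$, and accordingly $Z$, to the Zariski open set over $T\setminus\{\pm1\}$ where $\nu$ is regular and $\langle\nu,\nu\rangle\neq0$. There $E=\nu^\perp$ is an algebraic vector bundle of rank $3n-1$, defined over $\R$.

Let $\delta$ be the list of the traceless parts of $(A\xi^-_j)(\xi^+_j)^{-1}$, and let $e$ be its orthogonal projection to $E$. The identity $\Lambda(A\xi^-)=\Lambda(\xi^+)$ and Taylor's formula give, near $Z$, a relation
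\begin{equation}\label{relation}
\langle\nu',\delta\rangle=0,\qquad\text{with $\nu'$ smooth and equivariant, and $\nu'=\nu$ on $Z$.}
\end{equation}
For any such relation, the projection $(\nu')^\perp\to E$ is an isomorphism near $Z$ which takes $\delta$ to $e$. In particular, $Z$ is open and closed in $e^{-1}(0)$.

For $\theta\neq\theta_0$ near $\theta_0$, the $\SU(2)$--points of $Z$ over $\theta$ form a compact set, by Lemma \ref{model}. Let $I(\theta)\in\mathbb Z/2$ count the zeros, near this set, of a small transverse perturbation of $e$ in the real fiber over $\theta$.

\begin{lemma}\label{parity}
If $e^{2i\theta_0}$ is an odd-order zero of $\Delta_K$, then $I(\theta_-)\neq I(\theta_+)$.
\end{lemma}

\begin{proof}
Choose $O=\{|\eta_0|<\epsilon,\ |x|<\epsilon\}\subset\SU(2)^n$ so small that its closure contains no irreducible solution over $\theta_\pm$. The solutions in the circle quotient of $[\theta_-,\theta_+]\times(\SU(2)^n\setminus O)$ form a compact subset of $Z$. Perturbing $e$ near this set gives a compact $1$--manifold. Hence $I(\theta_-)+I(\theta_+)$ equals the count of zeros on the face $|x|=\epsilon$.

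By (\ref{df}), $\delta$ and $(\eta_0,d_xf)$ differ there by an invertible equivariant matrix. The identity $d_xf(ix)=0$ is a relation as in (\ref{relation}), up to a nonzero factor. Indeed, on $Z$ it is the linearization of $\mu(A\xi^-)=\mu(\xi^+)$, and $d\mu$ is proportional to $d\Lambda$. So we may count instead the zeros of $d_xf$, regarded as a section of the annihilator of $ix$ over $[\theta_-,\theta_+]\times\CP^{n-1}$.

Deform $f$ to its quadratic part through $t^{-2}f(\theta,tx)$, and then to a generic path of Hermitian forms with the same ends. No zeros appear over $\theta_\pm$. Now there is one transverse zero for each passage of an eigenvalue through $0$. The number of passages is odd, by Lemma \ref{model}(2).
\end{proof}

\begin{lemma}\label{curve}
There is an algebraic curve $C\subset Z$, defined over $\R$ and possibly empty, whose components all map nonconstantly to $T$, with the following property. For all but finitely many $\theta$ near $\theta_0$, the number of $\SU(2)$--points of $C$ over $\theta$ is $I(\theta)$ modulo $2$.
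\end{lemma}

\begin{proof}
Since $B$ is quasi-affine, finitely many real algebraic sections generate $E$. Let $v$ be a generic real linear combination of them. By the algebraic Sard theorem, $\{e=tv\}\subset\C^\times\times B$ is a smooth surface or is empty. Moreover, the fiberwise zeros of $e-tv$ are transverse over a nonempty Zariski open subset of $\C^\times\times T$.

Let $W$ be the closure of this surface in $\C\times B$, and let $\sum k_jC_j$ be the divisor of $t$ on $W$. Each $C_j$ lies in $e^{-1}(0)$, so it is contained in $Z$ or disjoint from $Z$. Let $C$ be the union of those $C_j\subset Z$ which have odd $k_j$ and map nonconstantly to $T$.

For all but finitely many $\theta$, each point of the divisor over $\theta$ lies on a single $C_j$, and $W\to\C\times T$ has local degree $k_j$ there. So exactly $k_j$ transverse zeros of $e-tv$ over $\theta$ converge to that point as $t\to0$. If the point and $t$ are real, the nonreal zeros among them occur in pairs. Summing over the $\SU(2)$--points in $Z$ proves the lemma.
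\end{proof}

We now prove the second statement. Let $\tilde C$ be the normalization of the closure of $C$ in $\bar B$. Its real locus is an analytic $1$--manifold. The subset $\{\kappa<0\}$ of this locus is relatively compact, since $\SU(2)$ is compact. By Lemmas \ref{parity} and \ref{curve}, an odd number of half-branches in this subset end over $\theta_0$. Every real point of $\tilde C$ has two half-branches. Hence $\kappa$ changes sign at some real point over $\theta_0$.

This point is a limit of $\SU(2)$--representations and has $\kappa=0$, so it represents $\rho_0$. Choose a local parameter $t$ with the same sign as $\kappa$. Traces are regular functions on $\bar B$, so we obtain an analytic path $\chi_t$ of the asserted types. The function $\chi_t(m)$ is nonconstant by the choice of $C$, and we shorten the path so that it takes the value $\chi_0(m)$ only once. For $t>0$, the path lifts continuously to normalized $\SU(1,1)$--representations. These converge to $\rho_0$ by Section \ref{Sec-background}.

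This completes the proof of Theorem \ref{main}.

\section{Surgery presentations}\label{Sec-surgery}

In this section, we construct knots with approximately prescribed local equations. From now on $G=\SU(1,1)$, $\theta=\pi/6+s$, and $\omega=e^{\pi i/3}$.

\begin{notation}\label{slice}
Let $F$ be the free group on $m,a_1,\ldots,a_n$, and let $\ncl$ be the normal closure of $m$. Consider the representations
$$m\mapsto\exp(\theta H),\qquad a_i\mapsto\exp(h_iH+X_{x_i})$$
with $(s,h,x)$ small. Let $F_0$ be the kernel of the one at $(s,h,x)=0$. For $g\in F_0$, denote by $R_g\in\mathfrak g$ the logarithm of the image of $g$.

Suppose that words $r_i\in a_i\ncl$ of exponent sum zero in $m$ are given. The equations $\langle R_{r_i},H\rangle=0$ determine $h=h(s,x)$, with $h(s,0)=0$. We restrict all $R_g$ to this \emph{slice}, so that they become equivariant analytic functions of $(s,x)\in\R\times\C^n$.

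A \emph{triple} consists of three words in $F_0\cap\ncl$, at least two of which have exponent sum zero in $m$. Write $R_1,R_2,R_3$ for their logarithms. Given a finite list of triples, put
$$\Phi=\sum\langle[R_1,R_2],R_3\rangle,\qquad \beta=\sum|R_k||R_l|+\sum_i|R_{r_i}|.$$
The unmarked sums run over the list, and also over the cyclic permutations $(j,k,l)$ of $(1,2,3)$ when these indices occur.
\end{notation}

\begin{lemma}\label{surgery}
For any such data, there are a knot $K\subset S^3$ and an invariant analytic $1$--form $\vartheta$ on the slice, as follows. Denote by $\vartheta_x$ the restriction of $\vartheta$ to $\ker ds$.
\begin{enumerate}
\item The normalized representations of $\pi_K$ near $\rho_0$ correspond to the solutions $(s,x)$ of $\vartheta_x=0$, with $x=0$ for the abelian ones. They satisfy $\rho(m)=\exp(\theta H)$ and $\langle\log\rho(\ell),H\rangle=\pm\vartheta(\partial_s)$. The correspondence is analytic and equivariant, and applies also to truncated power series.
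\item At a solution with $\beta=0$, we have $\rho(\ell)=1$.
\item The part of $\vartheta_x$ linear in $x$ is a complex matrix whose determinant vanishes at $s=0$ to the same order as $\Delta_K$ does at $\omega$.
\item For every tangent vector $Y$,
\begin{equation}\label{error}
\begin{split}
|\vartheta(Y)-Y\Phi|\lesssim{}&\sum|YR_j|\Big(|R_k||R_l|\max_{1\leq i\leq3}|R_i|+\beta|R_k|+\beta|R_l|\Big)\\
&+\beta\sum_i|YR_{r_i}|+\beta^2|Y|.
\end{split}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the split union of an unknot $U_0$, of Hopf links $U_i\cup C_i$ for $i=1,\ldots,n$, and of one six-component link for each triple. The latter consists of Borromean rings $B_1,B_2,B_3$ and their meridian circles $L_1,L_2,L_3$. Give every $U_i$ ($i\geq1$), $B_j$, and $L_j$ the framing $0$. Surgery on all components except $U_0$ yields $S^3$, whatever the framings of the $C_i$.

Identify $F$ with the group of the unlink $U_0\cup\cdots\cup U_n$. Pushing a finger of a curve across $U_0$ inserts any desired conjugate of $m^{\pm1}$ into its word, and does not change the isotopy class of the surgery link. So we can arrange that $C_i$ reads $r_i$, and that $L_1,L_2,L_3$ read the words of their triple. Let $K$ be the image of $U_0$ after surgery.

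Draw each $U_i$ as a small circle around parallel strands. Draw the Borromean rings small and in the standard way, meeting the rest of the diagram only in their three clasps. In each clasp, orient the two strands so that both pass first under and then over. Choose a base arc on each component: the overpassing arc for $U_i$, and the overpassing arc in the clasp for $L_j$ and $B_j$. Denote the base meridians of $U_0,U_i,C_i,L_j,B_j$ by
$$m,\quad a_i,\quad\exp w_i,\quad\exp v_j,\quad\exp u_j.$$

Omit the last Wirtinger relation on each component. The others determine all arcs as analytic functions of the base meridians. Indeed, their linearization is triangular, because at $\rho_0$ only the arcs of $U_0$ are nontrivial. It remains to require that the framed longitudes of the surgery components be trivial. This implies the omitted relations on those components, and the one on $U_0$ is redundant. We have thus obtained a presentation of $\pi_K$ of deficiency one.

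For the moment, let $h$ vary freely, and put $\zeta=|v|+|w|+|h-h(s,x)|$. By our choice of base arcs, the arcs outside the Borromean rings do not depend on $u$. The longitude relation for $L_j$ gives $u_j=-R_j+O(\zeta)$, and we use it to eliminate $u_j$. The longitude of $B_j$ is the product of $\exp v_j$ with a commutator of meridians of $B_k$ and $B_l$. So its relation reads
\begin{equation}\label{leaf}
v_j=\pm[u_k,u_l]+O\big(|u_k||u_l|\max_i|u_i|\big),
\end{equation}
with the same sign throughout.

Let $\lambda_i$ be the longitude of $U_i$. Along $L_j$, the arc following an initial subword $g$ has logarithm $\mathrm{Ad}(g^{-1})v_j+O(\zeta^2)$, and likewise along $C_i$. The element $\lambda_i$ is the signed product of the arcs passing through $U_i$. The same subwords and signs occur in the product rule for differentiating the words of these curves. Therefore, with $a_0=m$, and with $g_j$ the word of $L_j$,
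\begin{equation}\label{Fox}
\begin{split}
\sum_{i=0}^n\langle\log\lambda_i,(Ya_i)a_i^{-1}\rangle={}&\sum\langle v_j,(Yg_j)g_j^{-1}\rangle\\
&+\sum_i\langle w_i,(Yr_i)r_i^{-1}\rangle+O(\zeta^2|Y|).
\end{split}
\end{equation}
Here $\lambda_i$ is read on the side from which positive strands enter $U_i$. We evaluate the derivatives on the slice; this changes the formula only by $O(\zeta^2|Y|)$.

Now solve for $(v,w,h)$ using (\ref{leaf}), the longitude relations of the $C_i$, and the equations $\langle\log\lambda_i,H\rangle=0$ for $i\geq1$. The linearization at the origin is invertible. The first equations give $v=0$. As $r_i$ abelianizes to $a_i$, the last equations then kill the diagonal parts of $w$, and the diagonal parts of the $C_i$--relations kill $h$. Finally, raising the framing of $C_i$ by $p$ adds $pw_i$ to its relation. So for large framings these relations also kill the off-diagonal parts of $w$.

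Thus $v,w,h$ become analytic functions of $(s,x)$. At $(0,0,h(s,x))$ our equations fail by $O(\beta)$, so
$$\zeta\lesssim\beta.$$
Define $\vartheta(Y)$ to be the left side of (\ref{Fox}), times the sign in (\ref{leaf}). The remaining relations, namely the off-diagonal parts of $\log\lambda_i=0$ for $i\geq1$, are equivalent to $\vartheta_x=0$. When they hold, $\vartheta(\partial_s)=\pm\langle\log\lambda_0,H\rangle$. If $\beta=0$, then $v=w=0$, so all $\lambda_i$ are trivial. This applies along $x=0$, which shows that $\lambda_0$ is null-homologous and hence is $\ell$. We have proved (1) and (2).

Along $x=0$, the off-diagonal linearization of the full presentation is its Alexander matrix at $e^{2i\theta}$, with the column of $m$ deleted. Our eliminations change its determinant by a unit, which proves (3). Statement (4) follows from (\ref{leaf}), (\ref{Fox}), and $(Yg)g^{-1}=YR_g+O(|R_g||YR_g|)$.
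\end{proof}

\section{Words and their leading terms}\label{Sec-words}

In this section, we choose the words $r_i$ for both examples, where $n$ is $2$ or $3$.

Give $s$ weight $2$ and $x$ weight $1$, and write $\approx$ for equality up to terms of higher weight. By equivariance, the diagonal part of $R_g$ has only even weights, and the off-diagonal part only odd weights. We have
\begin{equation}\label{brackets}
\begin{gathered}
{}[H,X_z]=X_{2iz},\qquad[X_z,X_w]=2\Im(z\bar w)H,\\
\langle[H,X_z],X_w\rangle=-2\Im(z\bar w).
\end{gathered}
\end{equation}
The logarithm of $[g,\tilde g]=g\tilde gg^{-1}\tilde g^{-1}$ is $[R_g,R_{\tilde g}]$ plus longer brackets, each involving both arguments.

\begin{notation}\label{words}
Write $g'=mgm^{-1}$; this operation multiplies an off-diagonal leading term by $\omega$. Put
$$\hat a_j=m^{-2}[m,a_j]m^2,\qquad c_1=[\hat a_1,\hat a_2],\qquad c_2=[\hat a_1',\hat a_2].$$
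Then $R_{\hat a_j}\approx X_{x_j}$ and $R_{c_i}\approx\gamma_iH$, where $\gamma_1=2\Im(x_1\bar x_2)$ and $\gamma_2=2\Im(\omega x_1\bar x_2)$. The braid relator of $yg$ and $y$ is
$$T(y,g)=(yg)y(yg)\big(y(yg)y\big)^{-1}=(ygy^{-1})(y^3gy^{-3})(y^2g^{-1}y^{-2}).$$
For $i=1,2$, put
$$t_i=T(m,a_i),\qquad y_i=mc_i,\qquad b_i=T(y_i,t_i),\qquad e_i=(y_it_iy_i)^6.$$
Put also $e_0=m^{12}$, and $b_3=a_3$ if $n=3$. Let $r_i$ be obtained from $b_i$ by applying $T(m,\cdot)$ a total of $k$ times, where $k\geq2$ is to be chosen.
\end{notation}

These $r_i$ satisfy the conditions of Notation \ref{slice}.

\begin{lemma}\label{leading}
The following hold on the slice.
\begin{enumerate}
\item If $X_{z_i}$ is the off-diagonal part of $R_{b_i}$, then the diagonal part is $O(|z_i|^2)$, and $R_{r_i}=X_{z_i\psi(s,|z_i|^2)}$, where $\psi$ vanishes to order at least $k$.
\item For $i=1,2$, we have $R_{t_i}\approx X_{c(2\sqrt3s+|x_i|^2)x_i}$, with a constant $c\neq0$.
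\item There are invariant analytic functions $p_0=s$, $p_1\approx s+\gamma_1$, and $p_2\approx s+\gamma_2$, all equal to $s$ on $x=0$, such that $R_{e_i}=12p_i(H+O(|x|))$. For $i=1,2$, $R_{b_i}$ is $p_i$ times an analytic function vanishing on $x=0$.
\item If $n=3$, the words $t_1,a_2,a_3,r_1,r_2,r_3$ are trivial on an analytic set of the form $x_2=x_3=0$, $2\sqrt3s=-|x_1|^2+O(|x_1|^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By equivariance, $T(m,\cdot)$ transforms a logarithm $hH+X_z$ into one of the form $(h+O(|z|^2))H+X_{z\psi_1(s,h,|z|^2)}$. Here $\psi_1(0)=\omega-\omega^2+\omega^3=0$. Iterate $k$ times. The slice condition then expresses $h$ as an analytic function of $(s,|z|^2)$, divisible by $|z|^2$. This gives (1).

The Cayley--Hamilton theorem yields the matrix identity
\begin{equation}\label{CH}
T(y,g)-1=\Big((\tr(ygy)-1)\,y(g-1)+\tr(yg)-\tr y\Big)(y^2gy)^{-1}.
\end{equation}
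Neither $R_{t_i}$ nor $R_{b_i}$ has a term of weight $1$, and their terms of weight $2$ agree. By (1), these terms vanish. Applying (\ref{CH}) to $(m,a_i)$, we see that $\tr(ma_i)-\tr m$ has weight at least $4$. Consequently
$$\tr(ma_im)-1=\tr(ma_i)\tr m-\tr a_i-1\approx-2\sqrt3s-|x_i|^2,$$
and (2) follows from (\ref{CH}).

Define $p_i$ by $\tr(y_it_iy_i)=2\cos(\pi/3+2p_i)$. As $R_{t_i}$ has weight $3$, we get $p_i\approx s+\gamma_i$, and the formula for $R_{e_i}$. Where $p_i=0$, (\ref{CH}) shows that $b_i-1$ is a real multiple of a matrix close to $H$. This is compatible with (1) only if $b_i=1$. Since $dp_i\neq0$, the function $R_{b_i}$ is divisible by $p_i$. It also vanishes on $x=0$, which proves (3).

For (4), set $a_2=a_3=1$, and solve $\tr(ma_1)=\tr m$ and $\tr(ma_1m)=1$ for $(h_1,s)$. By (\ref{CH}), the resulting representations kill $t_1$. So they kill all $b_i$ and $r_i$, and lie on the slice.
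\end{proof}

\section{Freezing the peripheral subgroup}\label{Sec-even}

In this section, we prove Theorem \ref{main_even}. Take $n=k=2$, and put
$$\alpha=|x|^2,\qquad\delta=|x_1|^2-|x_2|^2,\qquad d^2=p_0^2+p_1^2+p_2^2,$$
$$N=\alpha d^2,\qquad\kappa=|s|+N.$$
Consider the words
$$g_{ij}=[e_i,\hat a_j],\qquad e_*=\prod_{i,j}[g_{ij}',g_{ij}],\qquad c_*=[\hat a_1',\hat a_1][\hat a_2,\hat a_2'],$$
where $i=0,1,2$ and $j=1,2$. Their logarithms begin with $X_{24\sqrt{-1}\,p_ix_j}$, $576\sqrt3\,NH$, and $\sqrt3\,\delta H$. For each $g=g_{ij}$, include the following triples in the list:
\begin{itemize}
\item $(e_0,[e_0,g],[e_0,g]')$, once;
\item $(e_*,[e_*,g],[e_*,g]')$, three times if $j=1$ and once if $j=2$;
\item $(e_*,[e_*,g],[c_*,[e_*,g]])$, a large number $M$ of times.
\end{itemize}
Let $K$ and $\vartheta$ be given by Lemma \ref{surgery}. Call a vector field $Y$ \emph{tame} if $|Ys|\lesssim|s|$, $|Yx|\lesssim|x|$, and $|Yp_i|\lesssim d$.

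\begin{lemma}\label{even_estimate}
There are constants $A_1,A_2>0$ such that the function
$$\Phi_0=A_1s^3N+A_2N^4\Big(2+\frac\delta\alpha+4M\delta\Big)$$
satisfies, for every tame $Y$,
$$|\vartheta(Y)-Y\Phi_0|\leq\Big(C(1+M\alpha)(\alpha+|s|)+C_M\kappa\Big)\kappa^3N.$$
The constants $A_1,A_2,C$ do not depend on $M$.
\end{lemma}

\begin{proof}
By (\ref{brackets}), $\Phi_0$ is the result of substituting the leading expressions above into $\Phi$. The Baker--Campbell--Hausdorff formula writes each remainder as a sum of products of $s$, of the $p_i$, and of coordinates of $x$, with analytic coefficients. Each product has at least as many factors of each kind as the corresponding main term, and an extra factor $s$ or $x$. Averaging over the circle improves an extra factor $x$ to two such factors. Differentiation along a tame vector preserves the bounds for such products. This accounts for the term with $C$.

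In each triple, the first logarithm is $O(\kappa)$ and the other two are $O(\kappa\sqrt N)$. By Lemma \ref{leading}, $R_{r_i}=O(\kappa^2\sqrt N)$. The same bounds hold for tame derivatives. Thus $\beta\lesssim\kappa^2\sqrt N$, and every term on the right of (\ref{error}) is $O(\kappa^4N)$.
\end{proof}

\begin{lemma}\label{even_solutions}
If $M$ is large enough, every small solution of $\vartheta_x=0$ has $N=0$.
\end{lemma}

\begin{proof}
Put $q_i=p_i-s$ for $i=1,2$. For fixed $s$, the map $(q_1,q_2,\delta)$ differs from $(\gamma_1,\gamma_2,\delta)$ by a relative error $O(\alpha+|s|)$, also in its derivative. The latter is the Hopf map, up to a linear isomorphism. So, for $x\neq0$, the fields
$$Y_0=q_1\partial_{q_1}+q_2\partial_{q_2}+\delta\partial_\delta,\qquad Y_1=\alpha\partial_\delta$$
lift to tame fields in $\ker ds$. From $\alpha^2=\delta^2+4|x_1\bar x_2|^2$ we get $Y_0\alpha=\alpha$ and $Y_1\alpha=\delta$, up to errors $O(\alpha(\alpha+|s|))$. Also $Y_1d=0$, and
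$$d^2+Y_0(d^2)=\frac{s^2}3+3\sum_{i=1}^2\Big(p_i-\frac s3\Big)^2\asymp d^2.$$
Hence $Y_0N\asymp N$.

Suppose that solutions with $N\neq0$ approach the origin. By Lemma \ref{even_estimate}, the equation $\vartheta(Y_0)=0$ gives
$$A_1s^3+4A_2N^3(2+\delta/\alpha)=o(\kappa^3).$$
So $|s|\asymp N$ at these points. In particular, $\kappa\asymp N=o(\alpha)$ and $|s|\lesssim\alpha d$. With $\tau=\delta/\alpha\in[-1,1]$, we obtain
$$Y_0N=(3+O(\alpha))N,\qquad Y_1N=(\tau+O(\alpha))N.$$
For $Y=Y_1-\tau Y_0/3$ it follows that $YN=O(\alpha N)$, and
$$\vartheta(Y)=A_2N^4\Big(1-\tau^2+4M\alpha\big(1-\tau^2/3\big)+O(\alpha)\Big).$$
Once the point is sufficiently close to the origin, the constant in $O(\alpha)$ is independent of $M$. For large $M$ the right side is positive, a contradiction.
\end{proof}

Fix such an $M$. An irreducible solution near the origin has $x\neq0$, so $d=0$. Then $s=0$ and $\beta=0$. This gives $\tr\rho(m)=\chi_0(m)$ and $\rho(\ell)=1$.

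It remains to compute the jump. The part of $\Phi_0$ quadratic in $x$ is $3A_1s^5|x|^2$. For $|x|^2\leq|s|$, all vectors of length $|x|$ in $\ker ds$ are tame, and so is $s\partial_s$. By Lemma \ref{even_estimate}, the linear part of $\vartheta_x$ is $6A_1s^5(1+O(s))$, and the quadratic part of $\vartheta(\partial_s)$ is $15A_1s^4|x|^2+O(s^5|x|^2)$. In particular, $\Delta_K$ has a zero of order $10$ at $\omega$.

For any $x\in\C^2$, the point $(s,tx)$ solves $\vartheta_x=0$ over $\R[s,t]/(s^5,t^3)$, since $\vartheta_x$ is odd in $x$. In the coordinates of Lemma \ref{model}, the resulting representation is $tL(s)x$ for some complex matrix $L(s)$. Here $L(0)$ is injective, because for $x\neq0$ the representation is not diagonal modulo $(s,t^2)$. Let $Q(s)$ be the Hermitian matrix of the quadratic part of $f$. The critical point equation, and the two formulas for the longitude, give
$$QL=O(s^5),\qquad L^*\frac{dQ}{ds}L=cs^4\cdot1+O(s^5),\qquad c\in\R\setminus\{0\}.$$
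Differentiating $L^*QL$ and integrating again, we find $L^*QL=\frac c5s^5\cdot1+O(s^6)$. Complete $L$ to an invertible matrix. Then $Q$ is congruent to
$$\begin{pmatrix}\frac c5s^5\cdot1+O(s^6)&O(s^5)\\O(s^5)&Q_1(s)\end{pmatrix}.$$
Since $\det Q$ has order $10$, the matrix $Q_1(0)$ is invertible. Its Schur complement is $\frac c5s^5\cdot1+O(s^6)$, of size $2$. So the signature jumps by $\pm4$.

This completes the proof of Theorem \ref{main_even}.

\section{Freezing the longitude}\label{Sec-odd}

In this section, we prove Theorem \ref{main_odd}. We first design a weighted homogeneous polynomial, and then realize a perturbation of it by triples.

Take $n=3$, and consider the axis $Z_a=\{x=0\}$ and the sets
$$Z_v=\{s=x_1x_2=x_3=0\},\qquad Z_h=\{2\sqrt3s+|x_1|^2=x_2=x_3=0\}.$$
Off the axis, we use $\alpha=|x|^2$, $\sigma=s/\alpha$, and $[x]\in\CP^2$ as coordinates modulo the circle. Denote by $d'$ the differential along $\CP^2$. In $\R\times\CP^2$, the set $Z_v$ gives two points $\mathsf v_1=(0,[1:0:0])$ and $\mathsf v_2=(0,[0:1:0])$. The set $Z_h$ gives a point $\mathsf h$ with $\sigma=\sigma_0<0$.

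\begin{definition}\label{admissible}
Let $\tilde\phi$ be a smooth invariant function on $(\R\times\C^3)\setminus\{0\}$, homogeneous of weight $4j$. Let $\phi(\sigma,[x])$ be its restriction to $\alpha=1$. We call $\tilde\phi$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(a)] Along the axis, $\tilde\phi=s^{2j-1}P(x)+O(|x|^4)$, with $P$ a nondegenerate Hermitian form.
\item[(b)] The equations $\phi=0$, $d'\phi=0$ hold exactly at $\mathsf v_1,\mathsf v_2,\mathsf h$.
\item[(c)] At $\mathsf v_1$ and $\mathsf v_2$, the Hessian along $\CP^2$ is nondegenerate, and $\phi_\sigma\neq0$.
\item[(d)] At $\mathsf h$, the kernel of that Hessian is a line $\R\partial_y$, and we have $\phi_\sigma=0$ and $\phi_{yyy}\phi_{\sigma y}<0$.
\end{itemize}
\end{definition}

By (d), $\mathsf h$ is a nondegenerate critical point of $\phi$ on $\R\times\CP^2$. Near it, the set $d'\phi=0$ is a curve with parameter $y$. Taylor's formula shows that along this curve
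\begin{equation}\label{fold}
\sigma-\sigma_0\sim cy^2\quad(c>0),\qquad\phi_\sigma\sim\phi_{\sigma y}(\mathsf h)\,y,\qquad\phi\sim\tfrac23(\sigma-\sigma_0)\phi_\sigma.
\end{equation}

Call the words
$$e_0,\quad e_1,\quad e_2,\quad[\hat a_3,\hat a_j],\quad[\hat a_3',\hat a_j]\qquad(j=1,2,3)$$
\emph{vertical}. Their terms of weight $2$ have the form $vH$. These polynomials $v$ cut out $Z_v$, and include transverse coordinates along $Z_v\setminus\{0\}$. In the ring of invariant real polynomials, let $\mathfrak v$ be the ideal they generate, and let $\varpi$ be the sum of their squares. Call the words
$$[m,t_1],\quad\hat a_j,\quad[[\hat a_j,\hat a_1],\hat a_1],\quad[[\hat a_j',\hat a_1],\hat a_1]\qquad(j=2,3)$$
\emph{horizontal}. Their leading terms have the form $X_z$, of weight $1$ or $3$. Let $\mathfrak h$ be the ideal generated by all $\Re(cz\bar w)$, where $c\in\C$ and $X_z,X_w$ are such terms. Let $\mathfrak u$ be the ideal generated by the Hermitian forms, and put
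$$J=\big((s)+\mathfrak v^2\mathfrak u\big)\mathfrak h.$$

\begin{lemma}\label{polynomial}
The ideal $J$ contains an admissible polynomial.
\end{lemma}

\begin{proof}
We first find a smooth admissible function. Start with $sP+\alpha P_1$, where $P=|x_1|^2+\Re(x_2\bar x_3)$ and $P_1=\Im(x_2\bar x_3)$. The form $\sigma P+P_1$ is degenerate only for $\sigma=0$. So the equations in (b) hold only at $\mathsf v_1$, where (c) is satisfied.

Near some other zero with $\sigma=0$, choose coordinates $(\sigma,y,z)\in\R\times\R\times\R^3$ in which $\phi=y+|z|^2$. In the $(\sigma,y)$--plane, add a small curl to the line $y=0$, with one transverse double point. Draw it so that $\sigma$ has exactly two critical points on the curve, both nondegenerate: a maximum with $\sigma=0$, and a minimum located at the double point. Choose a defining function $g(\sigma,y)$ for the curve, equal to $y$ outside a small disk and small inside it. We take $g$ to be regular along the curve except at the double point, near which $g=y(y^2-\sigma+\sigma_1)$ with $\sigma_1<0$.

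Add $g-y$ to $\phi$, multiplied by a fixed cutoff in $z$ which equals $1$ near $z=0$. For a small enough curl, the zero set changes only where the cutoff is $1$. The equations in (b) gain exactly two solutions. The maximum satisfies (c), and the double point satisfies (d). Move these two points to $\mathsf v_2$ and $\mathsf h$, keeping $\mathsf v_1$ fixed, by a compactly supported diffeomorphism of $\R\times\CP^2$ which covers an increasing diffeomorphism of $\R$. We obtain an admissible $\tilde\phi$ of weight $4$, equal to $sP+\alpha P_1$ near the axis.

Locally, $\tilde\phi$ is a combination of generators of $J$ with smooth coefficients. Indeed, near the axis these generate all Hermitian forms. Near $\mathsf h$ they generate all functions vanishing to second order. Near $\mathsf v_i$ they generate $s$ and all functions vanishing to second order. Elsewhere they have no common zero.

The ten invariants of weight $2$ embed the circle quotient of $\{s^2+\alpha^2=1\}$ as a compact set $\Theta\subset\R^{10}$. It meets $-\Theta$ only at the two points of the axis, and is smooth elsewhere. Near those points $\tilde\phi$ is an even polynomial, so we may extend it evenly to $\Theta\cup-\Theta$. By a partition of unity, it is a combination of generators of $J$ with coefficients smooth on $\R^{10}$. Approximate these coefficients in $C^4$ by polynomials, keeping their $3$--jets at $\pm\mathsf v_1,\pm\mathsf v_2,\pm\mathsf h$. Take the even part of the resulting element of $J$, and make it homogeneous using powers of $s^2+\alpha^2$.

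Conditions (c) and (d) are unchanged, and (a) is open. Condition (b) persists near the axis by (a), near $\mathsf v_i$ by (c), near $\mathsf h$ by (\ref{fold}), and elsewhere by compactness.
\end{proof}

Fix such a polynomial $\tilde\phi$, and put
$$\Psi=(s^2+\alpha^2)^M\,\varpi\,\tilde\phi.$$
Its weight $D$ is divisible by $4$.

\begin{lemma}\label{Psi}
For sufficiently large $M$, the following hold away from the origin.
\begin{enumerate}
\item We have $d_xΨ\neq0$ outside $Z_a\cup Z_v\cup Z_h$.
\item For fixed $s\neq0$, the sets $Z_a$ and $Z_h$ are nondegenerate critical manifolds of $\Psi$.
\item Near any point of $Z_v$, with $d$ the distance to $Z_v$ and $Y_0$ the radial field in $x$,
$$|s|d^2+d^4\lesssim|Y_0\Psi|+d\,|d_x\Psi|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (2) follows from (a) and (d). Let $2k_0$ be the weight of $\varpi\tilde\phi$, and let $\psi$ be its restriction to $\alpha=1$. Up to a positive factor, $Y_0\Psi$ equals
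\begin{equation}\label{radial}
\Big(k_0+\frac{2M}{1+\sigma^2}\Big)\psi-\sigma\psi_\sigma.
\end{equation}

Near $\mathsf v_i$, condition (c) gives $d\lesssim|\phi|+|d'\phi|$ and $|\sigma|\lesssim|\phi|+d^2$. Since $\varpi\asymp d^2$, with derivative $O(d)$, we infer
\begin{equation}\label{vertical}
|\sigma\psi_\sigma|\lesssim|\sigma|d^2+d^4\lesssim|\psi|+d\,|d'\psi|.
\end{equation}
These constants do not involve $M$. For large $M$, (\ref{radial}) and (\ref{vertical}) bound $|\psi|$ by a multiple of $|Y_0\Psi|+d\,|d'\psi|$. This proves (3).

For (1), consider the ratio $\sigma\psi_\sigma/\psi$ on the set $d'\psi=0$ with $\mathsf v_1,\mathsf v_2,\mathsf h$ removed. It is continuous by (b), and bounded near $\mathsf v_i$ by (\ref{vertical}). It is negative near $\mathsf h$, since (\ref{fold}) applies also to $\psi$, and $\sigma_0<0$. By (a), it tends to $k_0-1$ as $|\sigma|\to\infty$. So for large $M$, (\ref{radial}) has no zero on this set.
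\end{proof}

Fix such an $M$, with $D\geq16$, and take $k=D/2$ in Notation \ref{words}. We consider triples $(e,g,\tilde g)$ of the following kind. The word $e$ is either $e_0$, of weight $2$, or a word of weight $6$ of the form $[[v,\hat a_i],[\tilde v,\hat a_j]]$ or $[[v,\hat a_i],[\tilde v,\hat a_j']]$, with $v,\tilde v$ vertical. Each of $g,\tilde g$ is obtained from the commutator of a vertical word with a horizontal word by further commutators with words of weight $2$, and possibly a conjugation by $m$. We require both to have weight $(D-\operatorname{wt}e)/2$.

The words $e_0$, $[\hat a_i,\hat a_j]$, and $[\hat a_i',\hat a_j]$ realize a spanning set of the invariants of weight $2$, and these generate all invariant polynomials. Any monomial in them can be shared between $g$ and $\tilde g$ so as to balance the weights. By (\ref{brackets}), the leading terms of $\langle[R_e,R_g],R_{\tilde g}\rangle$ therefore span the part of $\mathfrak v^2J$ of weight $D$. In particular, $\Psi$ is a real linear combination of them.

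Approximate its coefficients by rational numbers, with a precision to be specified below, and clear denominators. A negative sign is realized by interchanging $g$ and $\tilde g$. We obtain a list of triples, and a knot $K$ from Lemma \ref{surgery}. Divide $\Phi$ and $\vartheta$ by the common denominator.

Every small nonzero point of the slice has the form $(\epsilon^2s,\epsilon x)$, with $s^2+\alpha^2=1$. Pull back by this scaling. Divide $\Phi$, $\vartheta$, and $R_{r_i}$ by $\epsilon^D$, and divide the logarithm of each word of a triple by $\epsilon$ to its weight. Mark the results with a superscript $\epsilon$, and define $\beta^\epsilon$ from the rescaled logarithms. The rescaled logarithms are smooth up to $\epsilon=0$, where $\Phi^\epsilon$ becomes our approximation to $\Psi$. Any two words of a triple have total weight at least $D/2+1$. So (\ref{error}) gives, for $Y\in\ker ds$,
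\begin{equation}\label{scaled}
\begin{split}
\epsilon^{-2}|\vartheta^\epsilon(Y)-Y\Phi^\epsilon|\lesssim{}&\sum|YR^\epsilon_j|\big(|R^\epsilon_k||R^\epsilon_l|+\beta^\epsilon|R^\epsilon_k|+\beta^\epsilon|R^\epsilon_l|\big)\\
&+\beta^\epsilon\sum_i|YR^\epsilon_{r_i}|+(\beta^\epsilon)^2|Y|.
\end{split}
\end{equation}

Let $Z_v^\epsilon$ be the rescaling of $\{p_0=p_1=p_2=x_3=0\}$, and let $Z_h^\epsilon$ be that of the set in Lemma \ref{leading}(4). Away from the origin, these are smooth deformations of $Z_v$ and $Z_h$. Vertical words are trivial on the former, and horizontal words on the latter. All the words $g,\tilde g,r_i$ are trivial on both, and on $Z_a$. So $\beta=0$ on these three sets. We show that, for small $\epsilon$, they contain all the solutions of $\vartheta^\epsilon_x=0$ with $s^2+\alpha^2=1$.

First work near $Z_a$ or $Z_h^\epsilon$, and let $d$ be the distance to that set. The function $\Phi^\epsilon$ vanishes there to second order. By Lemma \ref{Psi}(2), $|d_x\Phi^\epsilon|\gtrsim d$. As $\beta^\epsilon\lesssim d$, the difference $\vartheta^\epsilon_x-d_x\Phi^\epsilon$ is $O(\epsilon^2d)$. So a solution has $d=0$.

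Next work near $Z^\epsilon_v$. Straighten it to $Z_v$ by local diffeomorphisms which preserve $s$, depend smoothly on $\epsilon$, and start at the identity. Let $d$ be the distance to $Z_v$. Let $Y$ be either $Y_0$ or a vector of length $d$ in $\ker ds$. Then
$$|R^\epsilon_e|\lesssim|s|+d^2,\qquad|YR^\epsilon_e|\lesssim d^2,\qquad|R^\epsilon_g|+|YR^\epsilon_g|\lesssim d,$$
and likewise for $\tilde g$. Moreover, $R^\epsilon_{r_i}$, $YR^\epsilon_{r_i}$, and $\beta^\epsilon$ are $O(d^2)$. By (\ref{scaled}),
$$|\vartheta^\epsilon(Y)-Y\Phi^\epsilon|\lesssim\epsilon^2(|s|d^2+d^4).$$
In coordinates transverse to $Z_v$, each summand of $\Phi^\epsilon$ is a combination of quartic monomials and of $s$ times quadratic monomials, with coefficients smooth in all variables including $\epsilon$. Hence $|Y(\Phi^\epsilon-\Psi)|$ is at most an arbitrarily small multiple of $|s|d^2+d^4$, if the rational approximation is close and $\epsilon$ is small. By Lemma \ref{Psi}(3), a solution again has $d=0$.

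On the remaining compact set, there are no solutions, by Lemma \ref{Psi}(1). In all three cases, the required precision of the rational approximation does not involve the constant in (\ref{scaled}). So we may choose the approximation first, which fixes $K$, and then take $\epsilon$ small. By Lemma \ref{surgery}(2), every representation near $\rho_0$ kills $\ell$.

Finally, the estimate near $Z_a$ shows that, as $s\to0^+$, the linear part of $\vartheta_x$ is $s^{D/2-1}$ times a matrix of size $3$ with invertible limit. By Lemma \ref{surgery}(3), $\Delta_K$ has a zero of order $3(D/2-1)$ at $\omega$. This number is odd.

This completes the proof of Theorem \ref{main_odd}.

\section{Further discussion}\label{Sec-discussion}

Theorem \ref{main}(2) locates the obstruction to moving the longitude at an odd-order zero. Along its path, $\chi_t(\ell)$ is analytic and at most $2$. Either $\chi_t(\ell)<2$ for all small $t\neq0$, or the whole path factors through the $0$--surgery on $K$. So Liu's third question has a positive answer whenever the meridian takes only finitely many traces on the irreducible $\SL(2,\R)$--representations of the $0$--surgery. In Theorem \ref{main_odd}, the second alternative is realized by the trefoil representations of Lemma \ref{leading}(4).

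Liu conjectures that all sufficiently small nonzero surgeries on a nontrivial L-space knot have irreducible $\SL(2,\R)$--representations which lift to $\widetilde{\SL}(2,\R)$ \cite[Conjecture 1.5]{Liu}. We do not settle this conjecture. Such knots have odd-order zeros on the unit circle \cite[Corollary 1.4]{Liu}, but Theorem \ref{main_odd} shows that a proof by local deformation must use more than that fact.

\begin{question}
Can an L-space knot have an odd-order zero near which every $\SL(2,\R)$--representation kills the longitude?
\end{question}

\begin{question}
What is the least order of a zero at which the behavior in Theorem \ref{main_even}, or that in Theorem \ref{main_odd}, can occur?
\end{question}

\begin{thebibliography}{Hue95}

\bibitem[BH61]{BH} A.~Borel and A.~Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France \textbf{89} (1961), 461--513.

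\bibitem[Con78]{Conley} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem[CD18]{CD} M.~Culler and N.~M. Dunfield, \emph{Orderability and Dehn filling}, Geom. Topol. \textbf{22} (2018), 1405--1457.

\bibitem[DR22]{DR} N.~M. Dunfield and J.~Rasmussen, \emph{A unified Casson--Lin invariant for the real forms of $\mathrm{SL}(2)$}, arXiv:2209.03382.

\bibitem[FK91]{FK} C.~D. Frohman and E.~P. Klassen, \emph{Deforming representations of knot groups in $\mathrm{SU}(2)$}, Comment. Math. Helv. \textbf{66} (1991), 340--361.

\bibitem[Gol84]{Goldman} W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[Hab00]{Habiro} K.~Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.

\bibitem[Her97]{Herald} C.~M. Herald, \emph{Existence of irreducible representations for knot complements with nonconstant equivariant signature}, Math. Ann. \textbf{309} (1997), 21--35.

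\bibitem[HZ19]{HZ} C.~Herald and X.~Zhang, \emph{A note on orderability and Dehn filling}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2815--2819.

\bibitem[HK98]{HK} M.~Heusener and J.~Kroll, \emph{Deforming abelian $\mathrm{SU}(2)$--representations of knot groups}, Comment. Math. Helv. \textbf{73} (1998), 480--498.

\bibitem[Hu15]{Hu} Y.~Hu, \emph{Left-orderability and cyclic branched coverings}, Algebr. Geom. Topol. \textbf{15} (2015), 399--413.

\bibitem[Hue95]{Huebschmann} J.~Huebschmann, \emph{Symplectic and Poisson structures of certain moduli spaces, I}, Duke Math. J. \textbf{80} (1995), 737--756.

\bibitem[Jef94]{Jeffrey} L.~C. Jeffrey, \emph{Extended moduli spaces of flat connections on Riemann surfaces}, Math. Ann. \textbf{298} (1994), 667--692.

\bibitem[Lin01]{Lin} X.-S. Lin, \emph{Representations of knot groups and twisted Alexander polynomials}, Acta Math. Sin. (Engl. Ser.) \textbf{17} (2001), 361--380.

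\bibitem[Liu25]{Liu} Y.~Liu, \emph{Deforming abelian elliptic $\mathrm{SL}(2,\mathbb R)$--representations of knot groups}, arXiv:2510.19748.

\bibitem[Wei95]{Weinstein} A.~Weinstein, \emph{The symplectic structure on moduli space}, The Floer memorial volume, Progr. Math. 133, Birkh\"auser, 1995, 627--635.

\end{thebibliography}

\end{document}
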